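\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Parallel Sorting with Arbitrary Pairwise Comparisons:
Algorithms, Lower Bounds, and a Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many rounds of disjoint pairwise comparisons are needed to identify an unknown relation on $n$ elements. For every hereditary class of relations with finitely many outcomes, the answer is $O(1)$, $\Theta(\log n)$, or $\Theta(n)$. The bounds are governed by one parameter, the sensitivity $s$ of the class. A randomized algorithm needs only $O(s\log(2+n/s))$ rounds, which is best possible, and a deterministic one needs at most a factor $O(\log 2s)$ more. In particular, sorting a partial order of width $w$ takes $\Theta(w\log(2n/w))$ rounds with randomization, and $\Theta(\log n)$ rounds deterministically when $w$ is fixed.
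\end{abstract}

\section{Introduction}

In a \emph{pairwise sorting} problem, an unknown relation holds among $n$ elements, a comparison reveals how two of them are related, and the goal is to determine the whole relation. For example, suppose that each of $n$ players can play one game a day. If the stronger player always wins, then $O(\log n)$ days suffice to rank them all. If a game shows only whether two players belong to the same club, then $n-1$ days may be needed to find the clubs. We would like to know what makes one such problem parallel and another not. Here are three cases.
\begin{itemize}
\item \emph{Equivalence class sorting.} The outcome is ``same'' or ``different,'' as in a secret handshake, and there are at most $k$ classes.
\item \emph{Ordinary sorting.} The outcome is ``less'' or ``greater,'' according to a linear order.
\item \emph{Poset sorting.} Two elements may also be incomparable, but at most $w$ elements are pairwise incomparable. The causal order on the events of $w$ sequential processes is an example.
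\end{itemize}
In each case a comparison has finitely many outcomes, and a part of a legal input is again a legal input. We assume nothing else.

Formally, fix a set $\Sigma$ of $q$ outcomes with an involution $\sigma\mapsto\bar\sigma$, which describes the effect of exchanging the two elements compared. A \emph{structure} $M$ on a finite set assigns an outcome $M(x,y)$ to every ordered pair of distinct elements, with $M(y,x)=\overline{M(x,y)}$. A class $\C$ of structures is \emph{hereditary} if it is closed under isomorphism and under deletion of elements. To \emph{sort} $\C$ is to identify an unknown member of $\C$ on a given set $V$ of $n\ge2$ elements.

We use the \emph{exclusive-read} (ER) model of Devanny, Goodrich, and Jetviroj~\cite{DGJ}, in which every round compares a set of disjoint pairs. As in Valiant's model~\cite{Val}, computation between rounds is free.

Call a pair \emph{critical} in $M\in\C$ if some change to its outcome alone gives another member of $\C$. The \emph{sensitivity} of $\C$ is the supremum, over all $M\in\C$, of the number of critical pairs that share one element. It is $2$ for linear orders, at most $k$ for equivalence relations with at most $k$ classes, and at most $6w$ for posets of width at most $w$ (see Section~\ref{sec:class}).

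Finally, suppose that elements $x_1,\dots,x_\ell$ satisfy $M(x_i,x_j)=\sigma$ for all $i<j$. We call them a \emph{cluster} if $\sigma=\bar\sigma$, and a \emph{chain} otherwise.

\subsection{Related Prior Work}

Jayapaul \emph{et al.}~\cite{JMRS} study sequential equivalence class sorting. Devanny \emph{et al.}~\cite{DGJ} solve the ER version in $O(k\log n)$ rounds, and in $O(1)$ rounds when every class has linear size, using ideas from parallel fault diagnosis (e.g., see~\cite{BHK}). Black \emph{et al.}~\cite{BMS} and Chakrabarty \emph{et al.}~\cite{CDS} give tradeoffs between rounds and comparisons when the pairs in a round need not be disjoint.

Linear orders can be sorted in $O(\log n)$ ER rounds by the network of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}, which depends on moving the smaller element of each pair to one side. Cole's pipelined merge sort~\cite{Cole} also takes logarithmic time, but it copies elements, so it is not an ER algorithm in our sense. Afshani \emph{et al.}~\cite{Frag} point this out in their study of \emph{fragile complexity}, the largest number of comparisons involving one element.

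Posets of width $w$ can be sorted sequentially with $O(wn\log(2n/w))$ comparisons, by Faigle and Tur\'an~\cite{FT}, and with $O(n(w+\log n))$ comparisons, by Daskalakis \emph{et al.}~\cite{DKMRV}. We know of no earlier $O(\log n)$ bound on ER rounds even for width two. Mande \emph{et al.}~\cite{MSZ} study the sequential complexity of two other classes, matchings and half graphs. Gaps in the \emph{growth rates} of hereditary classes are well known~\cite{BBW}, but we know of no earlier classification of their round complexity.

Sensitivity is a version, for relations, of the star number of Hanneke and Yang~\cite{HY}. Lemmas~\ref{lem:basis}--\ref{lem:mark} adapt version space compression~\cite{WHE} and symmetrization~\cite{VC} to our setting, and the tail bound in Lemma~\ref{lem:window} uses the method of Clarkson and Shor~\cite{CS}. These tools concern a single unknown function from a known family. Here all $n$ elements must be learned at once, each against others that are themselves only partly known.

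\subsection{Our Results}

Let $\C$ be a hereditary class. We prove the following.
\begin{enumerate}
\item The ER round complexity of $\C$ is $\Theta(n)$ if its sensitivity is infinite. Otherwise it is $\Theta(\log n)$ if $\C$ has arbitrarily long chains, and $O(1)$ if it does not. The upper bounds are deterministic. The lower bounds hold even for the fragile complexity of randomized algorithms that may err.
\item If the sensitivity is at most $s$, then $\C$ can be sorted deterministically in $O(s\log(2s)\log(2+n/s))$ rounds.
\item Under the same assumption, a randomized algorithm that never errs sorts $\C$ in $O(s\log(2+n/s))$ rounds with high probability. No better bound in terms of $s$ and $n$ is possible, for any $2\le s\le n$.
\item The randomized ER complexity of sorting posets of width at most $w$ is $\Theta(w\log(2n/w))$, for all $1\le w\le n$.
\end{enumerate}
Thus the logarithmic bound for ordinary sorting does not depend on having a total order. It holds for every hereditary problem that is not ruled out by the trivial obstacle of critical pairs.

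Our main technique is to work on all levels of a merge tree at once, as Cole does, while keeping the load on every element bounded. A few elements are chosen to make comparisons, and the outcomes for the others are inferred. A potential function measures the progress. We do not optimize constants, and we do not claim that the computation between rounds is efficient.

\section{Parallel Algorithms}

Throughout this section, $\C$ is hereditary with sensitivity at most $s$, where $s\ge1$ is an integer. Hidden constants depend only on $q$, unless stated otherwise, and $\log$ is to base two. By Vizing's theorem, the edges of a graph of maximum degree $d$ can be compared in $d+1$ rounds.

\subsection{Inference from Samples}

The \emph{state} of an algorithm is the set of members of $\C$ on $V$ that agree with the answers so far. A \emph{later state} is any nonempty subset of the current one. A pair is \emph{open} if two structures in the state disagree on it, and a set of elements is \emph{settled} if it contains no open pair. We write $X_y$ for the set of elements that form an open pair with $y$ in a later state.

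Given a structure in $\C$ on a set $T$ and an element $y\notin T$, a \emph{row} is a function $f:T\to\Sigma$ such that adding $y$, with outcomes $M(y,z)=f(z)$, gives a member of $\C$.

\begin{lemma}\label{lem:basis}
For every row $f$ and every $Z\subseteq T$, there is a set $B\subseteq Z$ with $|B|\le s$ such that every row that agrees with $f$ on $B$ agrees with $f$ on $Z$.
\end{lemma}
\begin{proof}
Let $B$ be a minimal subset of $Z$ with the last property. For each $z\in B$, some row agrees with $f$ on $B\setminus\{z\}$ but not on $Z$, so it differs from $f$ at $z$. Hence all $|B|$ pairs containing $y$ are critical in the structure that $f$ defines on $B\cup\{y\}$.
\end{proof}

\begin{lemma}\label{lem:trace}
If $T$ is settled and $y\notin T$, then, over all later states, $X_y\cap T$ takes at most $\Lambda(|T|)$ values, where $\Lambda(u)=\sum_{i\le s}\binom ui q^i$.
\end{lemma}
\begin{proof}
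All structures in the state coincide on $T$. Given a later state, let $f$ be the row of $y$ in one of its members, and apply Lemma~\ref{lem:basis} to $Z=T\setminus X_y$. The rows of all its members agree with $f$ on $B$, and all rows that agree with $f$ on $B$ agree on $Z$. So $X_y\cap T$ is exactly the set of places where some row agreeing with $f$ on $B$ differs from $f$. It is therefore determined by $B$ and $f|_B$.
\end{proof}

The next two lemmas say that a random sample reflects $X_y$ in \emph{every} later state. Both use the following consequence of Jensen's inequality. If $\theta>0$ and $\E e^{\theta Y_i}\le1$ for $i=1,\dots,N$, then
\begin{equation}\label{eq:max}
\E\max_i Y_i\le(\ln N)/\theta .
\end{equation}
Let $\varepsilon=1/160$. Choose a positive integer $K$, depending only on $q$, with $2\ln(2eKq)\le\varepsilon K$, and let $m=Ks$. Since $\Lambda(2m)\le(2eKq)^s$, we have $2\ln\Lambda(2m)\le\varepsilon m$.

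A \emph{search} for an element $x$ is given by nonnegative weights $\nu$ on $V\setminus\{x\}$ of total at most $1$. It makes $m$ independent draws, each of which is $z$ with probability $\nu(z)$ and is blank with the remaining probability. Let $\rho$ be the probability that two independent draws form a currently open pair.

\begin{lemma}\label{lem:search}
There is a number $\eta\ge0$, determined by the current state and the draws, such that $\E\eta\le\varepsilon+2m^2\rho$ and, in every later state,
\[
\nu(X_x)\le \eta+3N(X_x)/m,
\]
where $N(X)$ is the number of draws that lie in $X$.
\end{lemma}
\begin{proof}
Let $\eta$ be the maximum of $\nu(X_x)-3N(X_x)/m$ over later states. It is nonnegative, as $X_x$ can be empty. Make $m$ further draws, with counts $N'$. By Jensen's inequality,
\[
\E\eta\le\E\max\,\bigl(N'(X_x)-3N(X_x)\bigr)/m .
\]
Let $T$ be the set of elements in the $2m$ draws. It is unsettled with probability at most $2m^2\rho$, and the maximum is always at most $1$.

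Now fix draws for which $T$ is settled. For each $i$, exchange the $i$th original draw with the $i$th further draw with probability $1/2$, independently. These exchanges preserve $T$ and the joint distribution of the draws. For a fixed $X\subseteq T$, the quantity $Y=N'(X)-3N(X)$ is a sum of $m$ independent terms. Each term is $0$, or $-2$, or equally likely to be $1$ and $-3$. As $e^{1/2}+e^{-3/2}<2$, we have $\E e^{Y/2}\le1$. By Lemma~\ref{lem:trace} and~(\ref{eq:max}), the expected maximum of $Y/m$ is at most $2\ln\Lambda(2m)/m\le\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:mark}
Let $A\subseteq V\setminus\{y\}$ be a union of $k$ settled sets, with $|A|\le b$. Mark each $x\in A$ independently, with probability $\pi_x\ge \pi>0$. There is a number $\eta\ge0$, determined by the current state and the marks, such that $\E\eta\le 2ks\sqrt{qb}/\pi$ and, in every later state,
\[
|X_y\cap A|\le\eta+2\sum_{\text{marked }x\in X_y\cap A}1/\pi_x .
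\]
If $\pi=1$, we may take $\eta=0$.
\end{lemma}
\begin{proof}
For $X\subseteq A$, let $Y=|X|-2\sum_{\text{marked }x\in X}1/\pi_x$, and let $\eta$ be the maximum of $Y$ over the possible sets $X=X_y\cap A$. By Lemma~\ref{lem:trace}, there are at most $(1+qb)^{ks}\le\exp(ks\sqrt{qb})$ such sets. Let $\theta=\pi/2$. Since $e^{-2u}\le1-u$ for $0\le u\le1/2$, each $x\in X$ contributes to $\E e^{\theta Y}$ a factor
\[
e^\theta\bigl(1-\pi_x+\pi_xe^{-2\theta/\pi_x}\bigr)\le e^\theta(1-\theta)\le1 .
\]
Now apply~(\ref{eq:max}). The case $\pi=1$ is immediate.
\end{proof}

\subsection{A Deterministic Algorithm Based on Sensitivity}

Our algorithm has a branching factor $\beta$ and a threshold $D$. We put $\Gamma=(2qm\beta)^{32}$ and use two settings:
\[
\text{(A)}\quad \beta=2,\ D=1;\qquad\qquad \text{(B)}\quad\beta=2s,\ D=\Gamma^{16}.
\]
Setting (A) gives the deterministic algorithm, and (B) is needed in Section~\ref{sec:rand}. In both, $\log\Gamma=O(\log 2s)$.

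We begin by dividing $V$ into $\lceil n/s\rceil$ blocks of size at most $s$ and comparing all pairs within each block, in $O(s)$ rounds. We place the blocks at distinct leaves of a complete $\beta$-ary tree of height $h=\lceil\log_\beta\lceil n/s\rceil\rceil$. The \emph{level} of a pair is the height of the lowest node above both of its elements. A pair $xy$ of level $j$ has weight $\wt(xy)=\Gamma^{-2j}$. For any three elements,
\begin{equation}\label{eq:ultra}
\wt(yz)\ge\min\{\wt(xy),\wt(xz)\}.
\end{equation}

Let $d_j(x)$ be the number of open pairs of level $j$ that contain $x$. An open pair of level $j$ is \emph{small} if both of its elements have $d_j<D$. Let $\Phi$ be the total weight of the open pairs, and let $\Psi$ be the weight of those that are not small. Neither quantity ever increases, and $\Psi=\Phi$ in setting (A).

Say that level $j$ is \emph{dominant at $x$} if $d_j(x)\ge1$ and
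\[
d_j(x)\ge\Gamma^{j-i}d_i(x)\qquad\text{for all }i<j .
\]
Its \emph{rank} at $x$ is then $\lfloor\log_\Gamma d_j(x)\rfloor$. An open pair is \emph{dominant} if its level is dominant at both of its elements.

\begin{lemma}\label{lem:dom}
\begin{enumerate}
\item[(a)] The open pairs that are not dominant weigh at most $4\Phi/\Gamma$.
\item[(b)] The dominant levels at an element have distinct ranks.
\item[(c)] Let $A$ be a set of elements below one node of height $j$, at each of which level $j$ is dominant with rank at most $r$. Then $A$ splits into at most $\beta^{r+1}$ settled sets.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d_j(x)\ge1$ and $j$ is not dominant at $x$, then $\Gamma^{-2j}d_j(x)<\Gamma^{-(j-i)}\Gamma^{-2i}d_i(x)$ for some $i<j$. Summing over $x$, $i$, and $j>i$ gives at most $2\Phi/(\Gamma-1)$, which proves (a). Part (b) holds because the degrees at two dominant levels differ by a factor of at least $\Gamma$.

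For (c), if $x\in A$ has an open pair of level $i<j$, then $\Gamma^{j-i}\le d_j(x)$, so $i\ge j-r$. Hence the elements of $A$ below any one node of height $\max\{0,j-r-1\}$ form a settled set.
\end{proof}

We now describe a \emph{phase} of the algorithm. All degrees, ranks, and weights refer to the start of the phase. The description uses independent random choices, which we fix afterwards.
\begin{enumerate}
\item Consider each dominant pair that is not small, and let $j$ be its level. Call the element with larger $d_j$ its \emph{owner} and the other its \emph{client}, breaking ties arbitrarily. Let $a$ and $b$ be their respective values of $d_j$, so that $a\ge b$ and $a\ge D$. The pair is \emph{far} if $a>\Gamma b^2$, and \emph{near} otherwise.

\item Each element $x$ that owns a far pair runs one \emph{far search}, covering all levels together. It has weights $\nu_x(y)=\wt(xy)/W_x$ on the clients $y$ of its far pairs. Here $W_x$ is the total weight of the open pairs at $x$ that are not small.

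\item Suppose that $x$ owns near pairs at level $j$, where it has degree $a$ and rank $r$. By Lemma~\ref{lem:dom}(c), split their clients into at most $\beta^{r+1}$ settled sets. For each such set $P$, define a \emph{near search} for $x$ with weight $1/a_P$ on each element of $P$, where $a_P=|P|+a/\beta^{r+1}$. Run this search with probability
\[
p_r=\min\{1,\Gamma^{1-r/8}\}.
\]

\item Whenever a search for $x$ draws $y$, it \emph{requests} the pair $xy$. Cancel all requests at the elements involved in more than $L$ requests, counting repetitions, and compare the remaining pairs. The bound $L=O(s)$ is specified next.
\end{enumerate}

\begin{lemma}\label{lem:load}
We can choose $L=O(s)$ so that, given that a search is run, the expected number of its requests that are cancelled is at most $\varepsilon m$. Moreover, every element $z$ satisfies
\begin{equation}\label{eq:farload}
\sum_x\nu_x(z)\le2/\Gamma .
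\end{equation}
\end{lemma}
\begin{proof}
If $x$ owns a pair at level $j$, then none of its $a$ open pairs of that level is small. So, if $z$ is a far client of $x$ with $d_j(z)=b$, then $\nu_x(z)\le1/a<1/(\Gamma b^2)$. There are at most $b$ such owners at level $j$, and they contribute at most $1/(\Gamma b)$ in total. Summing over the dominant levels at $z$ gives~(\ref{eq:farload}), by Lemma~\ref{lem:dom}(b).

Let
\[
G=\sum_{r\ge\log_\Gamma D}(r+1)\beta^{r+1}p_r .
\]
In setting (A), $p_r\le16^{8-r}$. In setting (B), $p_r\le\Gamma^{-r/16}\le\beta^{-2r}$ for $r\ge16$. So $G$ is bounded by an absolute constant in both.

We now count the expected requests involving an element $z$. Far searches account for at most $2m$, by~(\ref{eq:farload}). The near searches for $z$ itself account for at most $mG$, since its dominant levels have distinct ranks. Next, consider a level at which $z$ is a near client with degree $b$ and rank $r'$. It has at most $b$ owners there. An owner with degree $a\ge b$ and rank $r$ requests $z$ at most $mp_r\beta^{r+1}/a$ times in expectation. This level thus contributes at most $m\sum_r\beta^{r+1}p_r$, where $r$ ranges over $r\ge\max\{r',\log_\Gamma D\}$. The sum over the distinct values of $r'$ is at most $mG$.

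If we condition on one search being run and on its draws, the expected number of requests at any element is therefore at most $(2G+3)m$. Take $L=2(2G+3)m/\varepsilon$. By Markov's inequality at its two ends, each request of this search is cancelled with probability at most $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:phase}
A phase takes $O(s)$ rounds. Its random choices can be fixed so that, whatever the answers are, the new value of $\Psi$ is at most
\[
\Psi/4+3\Phi/\sqrt\Gamma .
\]
\end{lemma}
\begin{proof}
The compared pairs form a graph of maximum degree at most $L$, which gives the first claim.

For a search $S$ for $x$ that is run, let $u_S=\eta_S+3c_S/m$, where $\eta_S$ is given by Lemma~\ref{lem:search} and $c_S$ counts its cancelled requests. A draw can lie in $X_x$ after the phase only if its request was cancelled. So, whatever the answers are,
\begin{equation}\label{eq:u}
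\nu_S(X_x)\le u_S,\qquad\text{and}\qquad \E[u_S\mid S\text{ is run}]\le4\varepsilon+2m^2\rho_S .
\end{equation}
We use this to bound the weights of the far and near pairs that stay open.

\emph{Far pairs.} Write $u_x$ and $\rho_x$ for the values belonging to the far search for $x$. The remaining weight is at most $\sum_xW_xu_x$. In the following sums, $(y,z)$ ranges over ordered open pairs. By symmetry, we may restrict to terms with $\wt(xy)\le\wt(xz)$ at the cost of a factor of two. Then~(\ref{eq:ultra}) gives
\[
W_x\rho_x=\sum_{(y,z)}W_x\nu_x(y)\nu_x(z)\le2\sum_{(y,z)}\wt(yz)\,\nu_x(z).
\]
By~(\ref{eq:farload}), $\sum_xW_x\rho_x\le8\Phi/\Gamma$. Since $\sum_xW_x\le2\Psi$, we obtain
\begin{equation}\label{eq:far}
\E\sum_xW_xu_x\le8\varepsilon\Psi+16m^2\Phi/\Gamma .
\end{equation}

\emph{Near pairs.} Fix a client $y$ and a level $j$. Let $b=d_j(y)$, and let $A$ be the set of owners of its near pairs at this level. They have degree at most $\Gamma b^2$, and hence rank at most $1+2\log_\Gamma b$. As $\Gamma\ge\beta^{32}$, Lemma~\ref{lem:dom}(c) splits $A$ into at most $\beta^2b^{1/16}$ settled sets.

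Mark $x\in A$ if its near search whose set $P$ contains $y$ is run. The marks are independent, and each has probability at least $\pi=\min\{1,\Gamma^{7/8}b^{-1/4}\}$. Lemma~\ref{lem:mark} gives an error term $\eta_{y,j}$, which is zero if $\pi=1$ and otherwise satisfies
\[
\E\eta_{y,j}\le2\beta^2s\sqrt q\;b^{13/16}\,\Gamma^{-7/8}\le b/\sqrt\Gamma .
\]
Now sum the inequality of Lemma~\ref{lem:mark} over $y$ and $j$ with weights $\Gamma^{-2j}$, and group the marked terms by search. By~(\ref{eq:u}), a near search that is run on a set $P$ leaves at most $a_Pu_S$ of its pairs open. So the remaining weight of near pairs is at most
\[
\sum_{y,j}\Gamma^{-2j}\eta_{y,j}+2\sum_{S\text{ run}}\Gamma^{-2j}a_Pu_S/p_r ,
\]
where $j$, $P$, and $r$ in the second sum are those of the near search $S$.

Each $P$ is settled, so $\rho_S=0$. For a fixed owner $x$ and level $j$, the numbers $a_P$ add up to at most $2d_j(x)$, and the corresponding weights $\Gamma^{-2j}d_j(x)$ add up, over all owners and levels, to at most $2\Psi$. The expectation of our bound is therefore at most
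\begin{equation}\label{eq:near}
2\Phi/\sqrt\Gamma+32\varepsilon\Psi .
\end{equation}

A pair that counts toward $\Psi$ after the phase was far, near, or not dominant at its start. Adding~(\ref{eq:far}), (\ref{eq:near}), and Lemma~\ref{lem:dom}(a), we get an upper bound on the new $\Psi$ whose expectation is at most
\[
40\varepsilon\Psi+\Bigl(\frac{16m^2+4}{\Gamma}+\frac2{\sqrt\Gamma}\Bigr)\Phi\le\frac\Psi4+\frac{3\Phi}{\sqrt\Gamma}.
\]
This upper bound depends on the current state and the random choices, but not on the answers. We fix choices for which it is at most its expectation.
\end{proof}

\begin{theorem}\label{thm:det}
A hereditary class of sensitivity at most $s$ can be sorted deterministically in $O(s\log(2s)\log(2+n/s))$ ER rounds.
\end{theorem}
\begin{proof}
In setting (A), every phase at least halves $\Phi$. Initially $\Phi\le n^2$, and no pair is open once $\Phi<\Gamma^{-2h}$. So $O(\log n+h\log\Gamma)=O(\log(2s)\log(2+n/s))$ phases suffice.
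\end{proof}

\subsection{An Optimal Randomized Algorithm}\label{sec:rand}

The extra factor $\log(2s)$ arises because consecutive levels differ in weight by a power of $s$, while the tree is only binary. Setting (B) uses a wider tree, but it leaves the small pairs untreated. We handle these by comparing elements at increasing distances in a random order, in the spirit of the round-robin algorithm of~\cite{JMRS}. Probabilities in this subsection refer to a fixed input $M$.

Let $U$ be a set of elements, and let $H$ be the graph of the pairs inside $U$ that are open when the procedure below starts. Suppose that $H$ has maximum degree at most $\Delta\ge1$, and let $t\ge6s$ be an integer.
\begin{enumerate}
\item Give each element of $U$ an independent uniform position in $[0,1)$. The \emph{cells of width $\delta$} are the intervals $[i\delta,(i+1)\delta)$. Let $\delta_0$ be the largest of $1/2,1/4,\dots$ with $\Delta\delta_0\le t$.
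\item In the first step, request the pairs of $H$ that lie in the same or adjacent cells of width $\delta_0$.
\item For $\delta=\delta_0,2\delta_0,\dots,1/4$, perform a step with $k=2$ and then one with $k=3$. In step $(\delta,k)$, request the pairs of $H$ that are still open and whose cells of width $\delta$ are exactly $k$ apart.
\end{enumerate}
In each step, we cancel the requests at the elements that have more than $18t$ of them, and compare the remaining pairs.

\begin{lemma}\label{lem:window}
This procedure has $O(\log(2+\Delta/t))$ steps, each taking $O(t)$ rounds. Each pair inside $U$ remains open with probability at most $2^{O(\log^2(2\Delta))}(3/4)^t$.
\end{lemma}
\begin{proof}
Only the last claim needs proof. We first define some bad events, which depend on the positions but not on the course of the procedure.

Call $x$ \emph{bad} if more than $18t$ of its $H$-neighbors lie in its own or an adjacent cell of width $\delta_0$. Their expected number is at most $3t$, so this has probability at most $2^{-18t}$ by a Chernoff bound.

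Next, fix a step $(\delta,k)$ and a direction, left or right, in which there is a cell at distance $k$ from that of $x$. Let $T$ be the set of $H$-neighbors of $x$ in the cells at distances $k-1$ and $k$ in that direction, and let $Z\subseteq T$ consist of those at distance $k-1$. Consider rows over the true structure on $T$, and let $f$ be the true row of $x$. Let $F(Z)$ be the set of elements of $T$ at which some row that agrees with $f$ on $Z$ differs from $f$. We also call $x$ bad if $|F(Z)|>t$ for some step and direction.

Given $T$ and the position of $x$, the set $Z$ includes each element of $T$ independently with probability $1/2$. Write $\Pr_p$ for the distribution with inclusion probability $p$. Since $F(Z)$ is disjoint from $Z$, for each $Y\subseteq T$ we have
\[
\Pr\nolimits_p[F(Z)=Y]=(1-p)^{|Y|}\Pr\nolimits_p[F(Z)=Y\mid Z\cap Y=\emptyset].
\]
By Lemma~\ref{lem:basis}, deleting each element of $Z$ with probability $1/2$ preserves $F(Z)$ with probability at least $2^{-s}$. So the conditional probability above for $p=1/2$ is at most $2^s$ times that for $p=1/4$, and
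\[
\Pr\nolimits_{1/2}[F(Z)=Y]\le2^s(2/3)^{|Y|}\Pr\nolimits_{1/4}[F(Z)=Y].
\]
Summing over $|Y|>t$ gives at most $2^s(2/3)^t\le(3/4)^t$.

Number the steps $0,\dots,\tau$. Say that a pair of $H$ is \emph{due} from the first step whose condition on cells it meets. Before step $(\delta,k)$, every pair of $H$ whose cells of width $\delta$ are fewer than $k$ apart is due, and at the end all pairs of $H$ are due. We claim that a pair due at step $i$ is not open after that step, unless some bad element lies within $H$-distance $i$ of one of its ends.

This is clear for $i=0$. For $i>0$, by induction we need only consider a pair that first becomes due at step $i$. Let $x$ be either of its ends, and take $T$ and $Z$ for this step and either direction. The pairs of $H$ inside $T$, and those from $x$ to $Z$, were due earlier, and their ends are within $H$-distance one of $x$. By induction, none of them is open. Hence $T$ is settled, and every element of $T$ that forms an open pair with $x$ lies in $F(Z)$. As $x$ is not bad, it has at most $2t$ requests. So our pair is compared if it is still open, which proves the claim.

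At most $2(\Delta+1)^\tau$ elements lie within distance $\tau$ of a given pair, and each is bad with probability at most $(2\tau+1)(3/4)^t$. Since $\tau=O(\log 2\Delta)$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:rand}
For every constant $c>0$, a hereditary class of sensitivity at most $s$ can be sorted by a randomized algorithm that never errs and that uses $O(s\log(2+n/s))$ ER rounds with probability at least $1-n^{-c}$. The hidden constant depends on $q$ and $c$.
\end{theorem}
\begin{proof}
Suppose first that $n\le s^2$, so that $\log^2(2n)=O(s)$. Apply Lemma~\ref{lem:window} with $U=V$, $\Delta=n$, and $t$ a large constant multiple of $s$. With probability at least $1-n^{-c}$, no pair remains open. If some do, compare them all.

Now suppose that $n>s^2$. Use setting (B), and repeat the following \emph{epoch} until no pair is open. Let $\Phi_0$ be the potential at its start.

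First perform $\lceil\log\Gamma\rceil$ phases. By Lemma~\ref{lem:phase}, we then have $\Psi\le5\Phi_0/\sqrt\Gamma$. Next, for each node $v$ of height $j\ge1$, let $U_v$ consist of the elements $x$ below $v$ at which $j$ is now dominant and $d_j(x)<D$. Every small dominant pair lies inside some $U_v$. By dominance, each element of $U_v$ has at most $2D$ open pairs inside $U_v$. By Lemma~\ref{lem:dom}(b), each element belongs to at most $16$ of these sets.

We can therefore run the procedure of Lemma~\ref{lem:window} on all the sets $U_v$ together, with $\Delta=2D$, at a constant factor in the number of rounds. Since $\log^2(2\Delta)=O(\log^2 2s)=O(s)$, taking $t$ to be a large constant multiple of $s$ leaves each small dominant pair open with probability at most $1/\sqrt\Gamma$.

An epoch takes $O(s\log2s)$ rounds. By Lemma~\ref{lem:dom}(a), the expected potential at its end is at most
\[
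\bigl(5/\sqrt\Gamma+4/\Gamma+1/\sqrt\Gamma\bigr)\Phi_0\le\Gamma^{-1/4}\Phi_0 .
\]
By Markov's inequality, some pair is open after $N$ epochs with probability at most $n^2\Gamma^{2h-N/4}$. As $h\le1+\log n/\log(2s)$, this is at most $n^{-c}$ for some $N=O(1+\log n/\log(2s))$. The number of rounds is then $O(s\log n)$, which is $O(s\log(2+n/s))$ because $n>s^2$.
\end{proof}

\subsection{An Algorithm for Classes Without Long Chains}

In this subsection, we assume that the chains in members of $\C$ have bounded length. We show that $\C$ then behaves like equivalence class sorting with a bounded number of classes. Call a cluster \emph{large} if it has at least $qs+2$ elements.

\begin{lemma}\label{lem:cluster}
An element outside a large cluster has the same outcome with all elements of that cluster. Each large cluster lies in a unique maximal cluster, and distinct maximal large clusters are disjoint.
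\end{lemma}
\begin{proof}
Let $P$ be a large cluster with outcome $\sigma$, and let $y\notin P$. Then $y$ has some outcome $\alpha$ with a set $Q$ of $s+1$ elements of $P$. Suppose that it has another outcome $\alpha'$ with some $z\in P$. In the structure on $Q\cup\{y\}$, changing the outcome between $y$ and any $x\in Q$ to $\alpha'$ gives a copy of the structure in which $z$ replaces $x$. So $y$ has $s+1$ critical pairs there, a contradiction.

Add to $P$ all elements that have outcome $\sigma$ with it. For two such elements $y$ and $y'$, the first claim, applied to $P\cup\{y\}$, gives $M(y',y)=\sigma$. The result is thus a cluster, and it contains every cluster that contains $P$.

Finally, let distinct maximal large clusters $C$ and $C'$, with outcomes $\sigma$ and $\sigma'$, share an element $z$. Choose $y\in C\setminus C'$ and $y'\in C'\setminus C$. Then $M(y,y')=M(y,z)=\sigma$ and $M(y',y)=M(y',z)=\sigma'$, so $\sigma=\sigma'$. Hence $y'$ can be added to $C$, a contradiction.
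\end{proof}

Call the maximal large clusters \emph{groups}. By Ramsey's theorem, there is a constant $g$ such that every $g$ elements contain a large cluster. There are fewer than $g$ groups, since otherwise representatives of $g$ groups would contain a large cluster, whose own group would meet two groups.

The algorithm uses expanders, as is usual in fault diagnosis~\cite{BHK}. We need the following standard fact (e.g., see~\cite{HLW}). For every $\gamma>0$ there is a $d$ such that, for every $N$, some graph on $N$ vertices with maximum degree at most $d$ has an edge between any two disjoint sets of at least $\gamma N$ vertices. In such a graph, every set of at least $3\gamma N$ vertices induces a component of size at least $\gamma N$. Otherwise its components could be divided into two sides of size at least $\gamma N$ each. We take $\gamma=1/(3g)$.

Start with $R=V$, and repeat the following while $|R|\ge g$.
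\begin{enumerate}
\item Choose $N=\lfloor|R|/g\rfloor$ disjoint subsets of $R$ of size $g$. Compare all pairs within each, and select a large cluster in each, called a \emph{seed}.
\item By Lemma~\ref{lem:cluster}, one comparison decides whether two seeds lie in the same group. Make these comparisons along an expander on the seeds. Some group contains at least $N/g$ seeds, so we find a large cluster $P$ with at least $N/(3g)\ge|R|/(6g^2)$ elements.
\item Compare every element of $R\setminus P$ with one element of $P$, in $6g^2$ rounds. This identifies the group containing $P$, and determines all outcomes between that group and the rest of $R$. Remove the group from $R$.
\end{enumerate}
There are fewer than $g$ iterations, each taking a constant number of rounds. At the end, we compare all pairs in $R$. This proves the following.

\begin{theorem}\label{thm:const}
A hereditary class with finite sensitivity and chains of bounded length can be sorted deterministically in a number of ER rounds that depends on the class but not on $n$.
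\end{theorem}

\section{Lower Bounds}

An algorithm with $t$ rounds uses each element at most $t$ times. Our lower bounds need only this weaker property.

\begin{theorem}\label{thm:lower}
Suppose that a randomized algorithm sorts a hereditary class $\C$ on $n$ elements, is correct with probability at least $2/3$ on every input, and uses no element in more than $t$ comparisons.
\begin{enumerate}
\item[(a)] If the sensitivity of $\C$ is at least $n-1$, then $t\ge(n-1)/3$.
\item[(b)] If some member of $\C$ has a chain of $n$ elements, then $t=\Omega(\log n)$.
\item[(c)] If $\C$ is the class of posets of width at most $w\le n$, then $t=\Omega(w\log(2n/w))$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), heredity gives a structure $M$ on $n$ elements in which all $n-1$ pairs at some element are critical. The algorithm behaves identically on $M$ and on the structure obtained by changing one of these pairs, unless it compares that pair. So, on input $M$, it compares each of them with probability at least $1/3$.

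For (b), the $n!$ orderings of the chain are distinct members of $\C$. On these inputs, the algorithm makes at most $nt/2$ comparisons, each with two possible outcomes. Averaging over its random choices gives $2^{nt/2}\ge\frac23\,n!$.

Part (c) follows from (b) if $w=1$. Otherwise, let $\ell=\lfloor(n-1)/(w-1)\rfloor$, and arrange all elements but one, $x$, in $w-1$ fixed, mutually incomparable chains of length at least $\ell$. Let $x$ lie above an arbitrary initial segment of each chain and be incomparable with the rest. This gives at least $(\ell+1)^{w-1}$ posets of width at most $w$. Only comparisons with $x$ distinguish them, and each has two possible outcomes. So $2^t\ge\frac23(\ell+1)^{w-1}$, and the claim follows from $\ell+1\ge\max\{2,n/w\}$.
\end{proof}

\section{Classifying Sorting Problems}\label{sec:class}

We can now prove our main result.

\begin{theorem}\label{thm:tri}
Let $\C$ be a hereditary class of structures with finitely many outcomes. With constants depending on $\C$, the number of ER rounds needed to sort $\C$ is
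\begin{itemize}
\item $O(1)$, if its sensitivity is finite and its chains have bounded length;
\item $\Theta(\log n)$, if its sensitivity is finite and it has arbitrarily long chains;
\item $\Theta(n)$, if its sensitivity is infinite.
\end{itemize}
This holds for deterministic algorithms and for randomized algorithms with error at most $1/3$. It also holds with fragile complexity in place of rounds.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:const}, from Theorem~\ref{thm:det}, and from comparing all pairs in at most $n$ rounds. The lower bounds are parts (b) and (a) of Theorem~\ref{thm:lower}.
\end{proof}

If every outcome is symmetric, as for undirected graphs, then there are no chains of two or more elements. Such a problem takes either $O(1)$ or $\Theta(n)$ rounds, and equivalence class sorting shows both behaviors. With at most $k$ classes, a pair $xy$ can be critical only if $y$ is alone in its class once $x$ is deleted. The sensitivity is then at most $k$, so the number of rounds is bounded independently of $n$. With no bound on the number of classes, every pair in the partition into singletons is critical.

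We finish with partial orders.

\begin{theorem}\label{thm:poset}
For all $1\le w\le n$, the randomized ER complexity of sorting posets of width at most $w$ is $\Theta(w\log(2n/w))$. Deterministically, $O(w\log(2w)\log(2n/w))$ rounds suffice.
\end{theorem}
\begin{proof}
Fix an element $x$, and cover the other elements by $w$ chains, using Dilworth's theorem. Along each chain, the elements are first below $x$, then incomparable with $x$, and then above $x$. This must remain true if one pair at $x$ is changed. So only the first or last element of one of these three runs can form a critical pair with $x$, and the sensitivity is at most $6w$. Now apply Theorems~\ref{thm:det}, \ref{thm:rand}, and~\ref{thm:lower}(c).
\end{proof}

Taking $w=\lfloor s/6\rfloor$, or linear orders when $s<6$, shows that Theorem~\ref{thm:rand} is optimal for all $2\le s\le n$. Theorem~\ref{thm:poset} also shows that the $O(n(w+\log n))$ comparisons of~\cite{DKMRV} cannot in general be scheduled in $O(w+\log n)$ ER rounds.

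\section{Conclusion}

We have classified all hereditary pairwise sorting problems by their exclusive-read round complexity, and have found the optimal randomized bound in terms of sensitivity. The following questions remain open.
\begin{itemize}
\item Can the factor $\log(2s)$ be removed from Theorem~\ref{thm:det}? A deterministic replacement for Lemma~\ref{lem:window}, with $\Delta$ polynomial in $s$, would suffice.
\item Can the bounds of Theorem~\ref{thm:poset} be attained with polynomial-time computation between rounds?
\item Is there a similar classification for comparisons of three or more elements at a time?
\end{itemize}

\end{document}
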